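\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\gh}{g_{\mathrm{h}}}
\newcommand{\gst}{\gamma_{\mathrm{st}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\para}[1]{\paragraph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Random Access to Two-Dimensional Strings\\ in Nearly the Space of the Smallest Grammar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-dimensional straight-line program (2D SLP) can be turned into a random access structure of the same asymptotic size, but the SLP has to be supplied. When the input is the $N\times N$ string itself, the known guarantees exceed the size $g$ of its smallest 2D SLP by a factor polynomial in $N$. We ask whether this loss is necessary.

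We show that it is not. A deterministic algorithm that sees only the string builds, in $\Oh(N^2\log^3N)$ time, a structure of size $\Oh(g\log^5N)$ with random access in $\Oh(\log^2N)$ time. The bound remains true when $g$ refers to the smallest 2D SLP with holes, or to the smallest 2D attractor. It follows from a new repetitiveness measure, the size of the smallest \emph{staircase attractor}, which lies below all of these and can be approximated within $\Oh(\log^2N)$ by one greedy scan.

Our structure is not a grammar, and this cannot be avoided. We prove that the smallest 2D SLP of a binary string, with or without holes, is NP-hard to approximate within $2^{\log^{1-\epsilon}N}$, for any $\epsilon>0$. Finally, no similar guarantee is possible in terms of the smallest 2D macro scheme unless $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$.
\end{abstract}

\section{Introduction}

A compressed data structure is useful when it is small, answers queries quickly, and can be built from the data. For one-dimensional strings and random access queries, straight-line programs (SLPs) meet all three requirements. An SLP is a context-free grammar that derives a single string. Rytter~\cite{Ryt} and Charikar et al.~\cite{Cha} showed how to find an SLP within a logarithmic factor of the smallest one. Bille et al.~\cite{BLR} gave random access in logarithmic time and in space linear in the SLP, and Ganardi, Je\.z, and Lohrey~\cite{GJL} obtained the same by balancing the SLP. The trade-off between time and space is now known in almost all regimes~\cite{VY,DuK}. Block trees~\cite{BT} and string attractors~\cite{KP} give other routes to a structure that is within a logarithmic factor of the smallest SLP.

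A two-dimensional string is a rectangular array, such as an image or a matrix, and a 2D SLP builds it by horizontal and vertical concatenations. Random access to a \emph{given} 2D SLP is well understood. De and Kempa~\cite{DeK} achieved the optimal query time $\Oh(\log N/\log\log N)$ with a polylogarithmic space overhead, and Carfagna et al.~\cite{CMRSU} achieved $\Oh(\log N)$ time in linear space. Boneh, Gabory, Gawrychowski, and G\'orkiewicz~\cite{BGGG} proved that balancing a 2D SLP may increase its size by a factor $\Omega(N/\log^3N)$. They also showed that balancing costs only a constant factor once nonterminals may contain a hole, and used this to reduce the overhead of De and Kempa to $\log^\epsilon N$.

The third requirement has not been met. Let $g$ be the size of the smallest 2D SLP for an $N\times N$ string. Hayashida, Ruan, and Akutsu~\cite{HRA} compute a grammar of size $\Oh(gN^{4/3})$. Concatenating the rows as in~\cite{BGGG} and running a one-dimensional compressor gives $\Oh(gN\log N)$. We know of no polynomially better guarantee for any efficiently constructible random access structure. In particular, 2D block trees~\cite{BGGN} are analysed by counting distinct substrings~\cite{CM}, and in two dimensions measures of this kind, including the size of the smallest attractor, are incomparable with $g$~\cite{RSU,CMRSU}. The reason is geometric. Concatenating two one-dimensional strings creates new substrings around one point. In two dimensions it creates them along a whole segment, and the squares that straddle this segment may all be different.

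\para{Compressing 2D strings.}
Our main result reduces the loss from polynomial to polylogarithmic, in near-linear time.

\begin{theorem}\label{thm:main}
Let $T$ be an $N\times N$ string that has a 2D SLP of size $g$, possibly with holes. Given only $T$, one can deterministically construct, in $\Oh(N^2\log^3N)$ time, a structure of size $\Oh(g\log^5N)$ that returns any character of $T$ in $\Oh(\log^2N)$ time.

More generally, for any power of two $\tau\in[2\dd N]$, one can achieve size $S=\Oh(g\tau^3\log^2N\log_\tau^3N)$ and query time $\Oh(\log_\tau^2N)$, with construction time $\Oh(N^2\log^2N+S)$.
\end{theorem}

For any constant $\epsilon>0$, this gives query time $\Oh((\log N/\log\log N)^2)$ in space $\Oh(g\log^{5+\epsilon}N)$, and constant query time in space $\Oh(gN^\epsilon)$.

\para{Staircase attractors.}
An attractor~\cite{KP} is a set of positions such that every substring has an occurrence containing one of them. In two dimensions this asks for too much, because of the substrings that straddle a long cut. We ask for less. Each cell only needs \emph{one} chain of windows around it, shrinking from the whole string to the cell by halving either the height or the width, such that every window of the chain has an occurrence near a chosen position. Different cells may use different chains. We call such a set a \emph{staircase attractor}, and prove three facts about it.
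\begin{enumerate}
\item A grammar of size $g$ gives a staircase attractor of size $\Oh(g)$. The chain of a cell follows its path in the derivation tree, and only the \emph{corners} of the nonterminals have to be chosen.
\item A greedy scan finds a staircase attractor within a factor $\Oh(\log^2N)$ of the smallest.
\item A staircase attractor of size $\gamma$ gives a random access structure of size $\Oh(\gamma\log^3N)$. The chains are not stored. A query finds one by searching the $\Oh(\log^2N)$ window shapes.
\end{enumerate}
The pointers in the last step adapt those of block trees~\cite{BT} and of the attractor-based structure of Kempa and Prezza~\cite{KP}. Since an ordinary 2D attractor, together with the four corners of $T$, is a staircase attractor, Theorem~\ref{thm:main} also holds with its size in place of $g$. One structure is thus competitive with both of the incomparable measures.

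\para{Lower bounds.}
In one dimension the analogue of Theorem~\ref{thm:main} can be proved by first finding a small grammar. In two dimensions this is not possible unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
For every constant $\epsilon>0$, it is NP-hard to approximate the size of the smallest 2D SLP for a binary $N\times N$ string within a factor $2^{\log^{1-\epsilon}N}$. The same holds for 2D SLPs with holes.
\end{theorem}

The reduction uses a variant of the shifted counter gadget of~\cite{BGGG}, which in turn builds on Berman et al.~\cite{Ber}. It also yields strings on which our structure is exponentially smaller than every 2D SLP with holes. In Section~\ref{sec:macro} we show that the guarantee of Theorem~\ref{thm:main} does not extend to bidirectional macro schemes, unless $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$.

We leave open whether the query time $\Oh(\log N/\log\log N)$, which is optimal~\cite{VY} and attainable when the grammar is given, can be reached in space $g\log^{\Oh(1)}N$ when it is not.

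\section{Preliminaries}

\para{2D strings.}
We write $[i\dd j]$ and $[i\dd j)$ for intervals of integers, and logarithms are binary. The input $T$ is an $N\times N$ array, $N\ge2$, over an integer alphabet of size $N^{\Oh(1)}$. We put $L=\lceil\log N\rceil$. A \emph{cell} is a point $p=(p_1,p_2)\in[0\dd N)^2$, where $p_1$ is the row. At all other points of $\mathbb{Z}^2$ we let $T[p]$ be a special blank symbol. A \emph{rectangle} is a product of two intervals. Rectangles $R$ and $R+v$ have \emph{the same content} if $T[u]=T[u+v]$ for all $u\in R$. We work in the Word RAM model with words of $\Theta(\log N)$ bits, and measure the size of a structure in words.

\para{2D SLPs.}
A 2D SLP is an acyclic set of productions, one per nonterminal. A production is a single character, the horizontal concatenation of two nonterminals of equal height, or the vertical concatenation of two nonterminals of equal width. The \emph{size} is the number of productions, and $g(T)$ is the smallest size of a 2D SLP deriving $T$.

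A 2D SLP \emph{with holes}~\cite{BGGG} has \emph{ground} nonterminals, which derive 2D strings, and \emph{contexts}, which derive 2D strings with one rectangular hole. The hole may touch the border. A context is defined either by concatenating a ground nonterminal with a context or a bare hole, in any direction and order, or as $C(C')$, which fills the hole of a context $C$ with a context $C'$. A ground nonterminal has one of the three ordinary productions, or is defined as $C(Y)$ for a context $C$ and a ground nonterminal $Y$. All dimensions must match. The smallest size of such a grammar for $T$ is $\gh(T)\le g(T)$.

Carrying out all substitutions produces a binary \emph{derivation tree} whose nodes are rectangles of $T$. Each inner node is split in two by a horizontal or vertical line, its \emph{cut}. Every concatenation has a ground argument, so at least one child of each inner node is an occurrence of a ground nonterminal.

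\para{Naming.}
We compare rectangles with the doubling technique.

\begin{lemma}[Karp, Miller, and Rosenberg~\cite{KMR}]\label{lem:names}
After $\Oh(N^2\log^2N)$-time preprocessing, given $a,b=\Oh(N)$, one can in $\Oh(N^2)$ time assign to each $a\times b$ rectangle that meets $T$ an integer name of magnitude $\Oh(N^2)$, so that two names are equal exactly when the contents are the same.
\end{lemma}

Indeed, the preprocessing names the rectangles whose sides are powers of two. Any other rectangle is a union of four of these, and the quadruples of names can be radix sorted.

\section{Staircase Attractors}\label{sec:attr}

In this section we define the new measure, bound it by the size of a grammar, and approximate it.

For a point $p$ and reals $a,b>0$, the \emph{window} of $p$ with radii $a,b$ is
\[
W(p;a,b)=\{u\in\mathbb{Z}^2: |u_1-p_1|<a,\ |u_2-p_2|<b\}.
\]
A \emph{shape} is a pair $(i,j)\in[0\dd L]^2$. We write $W_{i,j}(p)=W(p;2^i,2^j)$, so $W_{0,0}(p)=\{p\}$. We write $p\equiv_{i,j}q$ if $W_{i,j}(p)$ and $W_{i,j}(q)$ have the same content.

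The \emph{$(i,j)$-tiles} are the $2^i\times2^j$ rectangles of the grid aligned at the origin. A cell $q$ is \emph{$(i,j)$-close} to a cell $s$ if it lies in the $5\times5$ block of $(i,j)$-tiles centred at the tile of $s$. Cells at distance at most $2^{i+1}$ in the first coordinate and at most $2^{j+1}$ in the second are close. Conversely, for close cells these distances are less than $3\cdot2^i$ and $3\cdot2^j$.

\begin{definition}
A set of cells $P$ \emph{attracts} the shape $(i,j)$ for a cell $p$ if $p\equiv_{i,j}q$ for some cell $q$ that is $(i,j)$-close to an element of $P$. A \emph{staircase} is a sequence of shapes from $(L,L)$ to $(0,0)$ in which each step decreases one coordinate by one. The set $P$ is a \emph{staircase attractor} if, for every cell $p$, it attracts all shapes of some staircase. The smallest size of a staircase attractor is $\gst(T)$.
\end{definition}

We compare $\gst$ with a relaxation of grammars in which the parts of a nonterminal may overlap and need not be separated by a straight cut.

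\begin{definition}
A \emph{nested cover} of $T$ is a directed acyclic multigraph whose nodes are labelled with 2D strings, with a unique source labelled $T$. Each edge $X\to Y$ specifies an occurrence of $Y$ in $X$. A path from the source thus determines a nested sequence of rectangles of $T$. We require that, for every cell $p$, some such sequence ends with $\{p\}$. The smallest number of edges of a nested cover is $\nu(T)$.
\end{definition}

\begin{lemma}\label{lem:holes}
$\nu(T)=\Oh(\gh(T))$.
\end{lemma}
\begin{proof}
Create a node for each ground nonterminal. For each context create up to four nodes, its nonempty \emph{strips}. The top strip consists of all rows above the hole, and the bottom, left, and right strips are analogous. Strips avoid the hole, so they are ordinary 2D strings. For each production, place the arguments inside the left-hand side, and add an edge from each node of the left-hand side to each node of an argument that it contains. This gives $\Oh(1)$ edges per production. Nodes that are unreachable from $T$ are discarded.

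Let $p$ be a cell of a ground nonterminal $X$ that is not a single character. It suffices to find a path from $X$ to a smaller ground nonterminal containing $p$. If $p$ lies in a ground argument of $X$, one edge is enough. Otherwise $X=C_0(Y)$ and $p$ lies in $C_0$, outside its hole. Following the productions towards $p$, we pass through contexts $C_0,\dots,C_k$, where $C_k$ concatenates a ground nonterminal $G\ni p$ with a context or a bare hole. By symmetry, assume that $G$ is the upper argument. Then the top strip of $C_k$ contains $G$. For every $t<k$, the outer rectangle of $C_t$ contains that of $C_{t+1}$, and the hole of $C_t$ is contained in the hole of $C_{t+1}$. So the top strip of $C_t$ contains the top strip of $C_{t+1}$. These strips form a path from $X$ to $G$.
\end{proof}

The next lemma is where long cuts stop being a problem. Once a window barely fits in a rectangle in \emph{both} directions, it is near a corner of that rectangle.

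\begin{lemma}\label{lem:corners}
$\gst(T)\le4\nu(T)+4$.
\end{lemma}
\begin{proof}
For each edge $X\to Y$ of a smallest nested cover, fix one occurrence of $X$ in $T$, and add to $P$ the four corner cells of the specified occurrence of $Y$ inside it. Also add the four corners of $T$.

For a rectangle $R\ni p$, the \emph{level} of $p$ in $R$ is the coordinatewise largest shape $(i,j)$ with $W_{i,j}(p)\subseteq R$. By maximality, $p$ is within distance $2^{i+1}$ of the first or last row of $R$, and within distance $2^{j+1}$ of its first or last column. Hence some corner of $R$ is within these two distances of $p$.

Fix a cell $p$ and its nested sequence $R_0\supseteq\dots\supseteq R_k=\{p\}$, where $R_0$ is all of $T$. The levels $(i_t,j_t)$ of $p$ in $R_t$ are non-increasing in both coordinates and end at $(0,0)$. Take any staircase through all of them, and a shape $(i,j)$ on it.

If $(i,j)\ge(i_0,j_0)$, then $p$ itself is $(i,j)$-close to a corner of $T$. Otherwise $(i_t,j_t)\ge(i,j)\ge(i_{t+1},j_{t+1})$ for some $t$. Let $X\to Y$ be the edge leading from $R_t$ to $R_{t+1}$, and let $q$ be the cell that corresponds to $p$ in the occurrence of $X$ fixed for this edge. The first inequality gives $W_{i,j}(p)\subseteq R_t$, so $p\equiv_{i,j}q$. The second shows that $q$ is $(i,j)$-close to one of the four chosen corners of $Y$.
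\end{proof}

Suppose now that $\Gamma$ is an ordinary 2D attractor, that is, every rectangular substring of $T$ has an occurrence containing a cell of $\Gamma$~\cite{RSU,CMRSU}. Then $\Gamma$ attracts every shape below $(i_0,j_0)$, and the corners of $T$ attract every shape above it. Thus $\gst(T)\le|\Gamma|+4$ as well.

We proceed to the approximation algorithm.

\begin{lemma}\label{lem:greedy}
A staircase attractor of size $\Oh(\gst(T)\log^2N)$ can be computed deterministically in $\Oh(N^2\log^2N)$ time.
\end{lemma}
\begin{proof}
Start with $P=\emptyset$ and scan the cells in any order. If the current cell $p$ has no staircase all of whose shapes are attracted by $P$, insert $p$ into $P$. After the insertion every shape is attracted for $p$, and later insertions preserve this. So the result is a staircase attractor.

\emph{Size.} Let $P^*$ be a smallest staircase attractor, and write $i^-=\max(i-1,0)$. Consider an inserted cell $p$ other than the first one, and the set $P$ just before its insertion. Take a staircase that $P^*$ attracts for $p$, replace each shape $(i,j)$ by $(i^-,j^-)$, and remove repetitions. This sequence leads from $(L-1,L-1)$ to $(0,0)$, and prepending $(L,L)$ and $(L,L-1)$ makes it a staircase. For the two prepended shapes any two cells are close, so the nonempty set $P$ attracts them. Since $p$ is inserted, there is therefore a shape $(i,j)$ such that
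\begin{itemize}
\item $p\equiv_{i,j}q$ for a cell $q$ that is $(i,j)$-close to an element of $P^*$, and
\item $P$ does not attract $(i^-,j^-)$ for $p$.
\end{itemize}
Charge $p$ to the pair consisting of $(i,j)$ and the $(i^-,j^-)$-tile containing $q$. An $(i,j)$-tile contains at most four such tiles, so at most $100(L+1)^2|P^*|$ pairs can be charged.

No pair is charged twice. Suppose that an earlier cell $p'$, with $p'\equiv_{i,j}q'$, was charged to the same pair as $p$. Then $q$ and $q'$ lie in the same $(i^-,j^-)$-tile. We have $2(2^{i^-}-1)<2^i$, and likewise for $j$, so $W_{i^-,j^-}(q)\subseteq W_{i,j}(q')$. Translating from $q'$ to $p'$ gives
\[
p\ \equiv_{i^-,j^-}\ q\ \equiv_{i^-,j^-}\ p'+(q-q').
\]
The last point holds a non-blank character, so it is a cell, and it is $(i^-,j^-)$-close to $p'\in P$. This contradicts the second property above.

\emph{Time.} Name all windows $W_{i,j}(p)$ with Lemma~\ref{lem:names}. For each shape keep a flag per tile and a flag per name. When a cell is inserted, visit for each shape the 25 surrounding tiles. If a tile is not yet flagged, flag it together with the names of the windows of all its cells. Each cell is handled at most once per shape, so this takes $\Oh(N^2L^2)$ time in total. A shape is attracted for $p$ exactly when the name of the window of $p$ is flagged. Testing for a staircase is then a reachability query in the grid of shapes, and takes $\Oh(L^2)$ time per cell.
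\end{proof}

\section{Upper Bound for Random Access}\label{sec:ds}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:holes}, \ref{lem:corners}, and~\ref{lem:greedy} together with the next statement. For the construction time with $\tau=2$, note that $|P|\le N^2$.

\begin{theorem}\label{thm:ds}
Given $T$, a staircase attractor $P$, and a power of two $\tau\in[2\dd N]$, one can build a structure of size $S=\Oh(|P|\tau^3\log_\tau^3N)$ with random access in $\Oh(\log_\tau^2N)$ time. The construction takes $\Oh(N^2\log^2N+S)$ time.
\end{theorem}

A query repeatedly replaces the requested cell by a cell near $P$ that has the same surroundings, in a smaller and smaller window. One pointer must serve a whole box of cells, which costs some margin in both directions. In the direction being shrunk there is margin to spare. In the other direction there is none, so we let the windows also shrink slightly in that direction at every step.

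\para{The structure.}
Let $\tau=2^K$ and $h=\lfloor L/K\rfloor\ge1$. A \emph{coarse shape} is a pair $(I,J)\in[0\dd h]^2$, and the \emph{rounding} of a shape $(i,j)$ is $(\lfloor i/K\rfloor,\lfloor j/K\rfloor)$. For a coarse shape $(I,J)$, an element $s\in P$, and a point $q$, define the \emph{zone} and the \emph{small window}
\[
Z_{I,J}(s)=W(s;2\tau^{I+1},2\tau^{J+1}),\qquad
V_{I,J}(q)=W(q;\mu_{I+J}\tau^I,\mu_{I+J}\tau^J),
\]
where $\mu_t=\frac14+\frac{t}{8h}$. For $t\in[0\dd 2h]$ we have $\frac14\le\mu_t\le\frac12$.

We describe the pointers for the move from $(I,J)$ to $(I-1,J)$, where $I\ge1$. The move to $(I,J-1)$ is symmetric. For each $s\in P$, cover $Z_{I,J}(s)$ by a grid of disjoint \emph{boxes}, each with $\lceil\tau^{I-1}/4\rceil$ rows and $\lceil\tau^J/(8h)\rceil$ columns. This takes $\Oh(\tau^2)\cdot\Oh(\tau h)$ boxes. With a box $B$ associate the rectangle
\[
R(B)=\bigcup_{q\in B}V_{I-1,J}(q).
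\]
A \emph{pointer} for $B$ is a pair $(s',v)$, with $s'\in P$ and $v\in\mathbb{Z}^2$, such that $R(B)$ and $R(B)+v$ have the same content and $B+v\subseteq Z_{I-1,J}(s')$. For each box that meets $T$ we store one pointer, if any exists. We also store all characters in the zones $Z_{0,0}(s)$. The total size is $\Oh(|P|\tau^3h^3)$.

\begin{lemma}\label{lem:box}
For every $q\in B$, we have $R(B)\subseteq V_{I,J}(q)$ and $R(B)\subseteq W(q;\tau^{I-1},\tau^J)$.
\end{lemma}
\begin{proof}
Let $\mu=\mu_{I+J}$ and $\mu'=\mu_{I+J-1}=\mu-\frac1{8h}$. Two points of $B$ differ by less than $\tau^{I-1}/4$ in the first coordinate and by less than $\tau^J/(8h)$ in the second. Hence
\[
R(B)\subseteq W\bigl(q;\ (\mu'+\tfrac14)\tau^{I-1},\ \mu\tau^J\bigr).
\]
It remains to note that $\mu'+\frac14\le2\mu'\le\mu\tau$, that $\mu'+\frac14\le1$, and that $\mu\le1$.
\end{proof}

\para{Queries.}
Let $p$ be the requested cell. A \emph{state} for $(I,J)$ is a pair $(s,q)$ such that $s\in P$, $q\in Z_{I,J}(s)$, and $V_{I,J}(q)$ has the same content as $V_{I,J}(p)$. In particular $T[q]=T[p]$, so $q$ is a cell. Every zone $Z_{h,h}(s)$ contains all of $T$, because $\tau^{h+1}>2^L$. So $(s,p)$ is a state for $(h,h)$, where $s$ is a fixed element of $P$.

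Process the coarse shapes in decreasing order of $I+J$, keeping at most one state for each. If $(I,J)$ has a state $(s,q)$, try both moves. For each move, find the box containing $q$ by arithmetic. If it has a pointer $(s',v)$, and the target shape has no state yet, give it the state $(s',q+v)$. This is a valid state: $q+v$ is in the zone of $s'$, and by Lemma~\ref{lem:box} the smaller windows of $q+v$, of $q$, and of $p$ all have the same content. If $(0,0)$ receives a state $(s,q)$, return the stored character $T[q]$. The time is $\Oh(h^2)$.

\begin{lemma}
The coarse shape $(0,0)$ always receives a state.
\end{lemma}
\begin{proof}
Take a staircase that $P$ attracts for $p$. The roundings of its shapes lead from $(h,h)$ to $(0,0)$, and two consecutive roundings are equal or differ by one move. We show by induction that each of them receives a state.

Suppose that $(I,J)$ holds a state $(s,q)$, no matter which one. By symmetry, suppose that the next rounding is $(I-1,J)$, and that it comes from an attracted shape $(i,j)$. Then $p\equiv_{i,j}q'$ for a cell $q'$ that is $(i,j)$-close to some $s'\in P$. Let $B$ be the box containing $q$. We claim that $(s',q'-q)$ is a pointer for $B$.

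Since $R(B)\subseteq V_{I,J}(q)$, the rectangles $R(B)$ and $R(B)+(p-q)$ have the same content. The latter lies in $W(p;\tau^{I-1},\tau^J)\subseteq W_{i,j}(p)$, so it has the same content as $R(B)+(q'-q)$. Moreover, $2^i\le\tau^I/2$ and $2^j\le\tau^{J+1}/2$. Hence every point of $B+(q'-q)$ differs from $s'$ by less than $3\cdot2^i+\tau^{I-1}/4\le2\tau^I$ in the first coordinate, and by less than $3\cdot2^j+\tau^J/(8h)\le2\tau^{J+1}$ in the second. This proves the claim. So some pointer is stored for $B$, and $(I-1,J)$ receives a state.
\end{proof}

\para{Construction.}
Fix a coarse shape and a move. All boxes have the same dimensions, and so do all rectangles $R(B)$. These dimensions are $\Oh(N)$, so we can name the rectangles with Lemma~\ref{lem:names}. If $B$ meets $T$, then so does its image under any pointer, which leaves $\Oh(N^2)$ possible placements of the image. A placement lies in the zone of $s'$ exactly when $s'$ belongs to a rectangle of fixed dimensions at a fixed offset from the placement. One sweep along the rows and one along the columns find such an $s'$, where it exists, for all placements in $\Oh(N^2)$ time. We record one valid placement per name, and then each pointer is a table lookup. Summing over the $\Oh(h^2)$ coarse shapes completes the proof of Theorem~\ref{thm:ds}.

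\medskip
The structure can itself be read as a nested cover. Thus $\gst$ and $\nu$ agree up to a polylogarithmic factor, and nested covers can be approximated and balanced at the same time.

\begin{corollary}
Given $T$, one can compute in polynomial time a nested cover with $\Oh(\nu(T)\log^6N)$ edges and depth $\Oh(\log N)$.
\end{corollary}
\begin{proof}
Take $\tau=2$. Besides the source, create a node for each box $B$ with a stored pointer, labelled with the non-blank part of $R(B)$. Connect the source to the boxes of $Z_{h,h}(s)$ for the fixed element $s$. Connect a box $B$ with pointer $(s',v)$ to those boxes $B'$ of the target zone, for both moves, that meet $B+v$. There are $\Oh(h)$ of them. For $q\in B'\cap(B+v)$, Lemma~\ref{lem:box} places $R(B')$ inside the small window of $q$, and hence inside $R(B)+v$. So the edge specifies an occurrence. The moves by which a query reaches $(0,0)$ form a path of length $2h$, whose last rectangle is the requested cell. After discarding unreachable nodes, there are $\Oh(|P|h^4)$ edges, and $|P|=\Oh(\nu(T)\log^2N)$.
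\end{proof}

\section{Lower Bound for Approximating the Smallest 2D SLP}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. We reduce from minimum monotone satisfying assignment for formulas of depth three. The input is a formula
\[
\varphi=\bigwedge_{c=1}^{f}\ \bigvee_{t=1}^{m}\ \bigwedge_{v\in A_{c,t}}x_v
\]
over $n$ variables, where the \emph{terms} $A_{c,t}\subseteq[0\dd n)$ are nonempty. By repeating terms, we may assume that all $f$ clauses have the same number $m\ge2$ of them. Let $\opt(\varphi)$ be the smallest number of true variables in a satisfying assignment.

\begin{theorem}[Dinur and Safra~\cite{DS}]\label{thm:mmsa}
For every constant $\epsilon>0$, it is NP-hard to approximate $\opt(\varphi)$ within a factor $2^{\log^{1-\epsilon}|\varphi|}$.
\end{theorem}

For each variable we build a gadget that is cheap to derive but expensive to cut across. The price of cutting is paid once per variable, however many copies are cut. For each clause we arrange gadgets in a pinwheel, so that every first cut crosses the gadgets of a whole term.

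What makes a cut expensive is the following lemma. It extends the bound on the margins of a 2D SLP from~\cite{BGGG} to all nonterminals at once, and to holes.

\begin{lemma}\label{lem:margin}
In a 2D SLP with holes of size $g$, the first and last rows and the first and last columns of all ground nonterminals together contain $\Oh(gk)$ distinct substrings of length $k$.
\end{lemma}
\begin{proof}
By symmetry, consider first rows. The first row of a ground nonterminal is a string. The first row of a context is a string, or two possibly empty strings separated by the hole. Every production expresses the one or two strings of its left-hand side as concatenations of $\Oh(1)$ characters or strings of its arguments. So all these strings are derived by a one-dimensional grammar with $\Oh(g)$ characters and concatenation points. Every substring of length $k\ge2$ has an occurrence that crosses one of these points, and each point accounts for fewer than $k$ substrings.
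\end{proof}

\para{Gadgets.}
Let $w\ge fmn$ be a power of two, let $k=2\log w$, and let $U=nwk$. For $v\in[0\dd n)$ and $r\in[0\dd w)$, let $\code(v,r)\in\{0,1\}^k$ consist of the binary representations of $v$ and $r$, with $\log w$ bits each. All these codewords are distinct. Below, $N$ is the side of the final string.

For an integer $\ell\ge4$, the gadget $G_{v,\ell}$ has $\ell U$ rows and consists of $w$ bands of width $k$, placed side by side. Band $t\in[0\dd w)$ begins with $t$ zero rows. It continues with $\ell U-w$ rows that list $\code(v,0),\dots,\code(v,w-1)$ cyclically, and ends with $w-t$ zero rows.

\begin{lemma}\label{lem:gadget}
The gadgets have the following properties.
\begin{enumerate}
\item If a horizontal line is at distance at least $U$ from both ends of $G_{v,\ell}$, then each of the two rows adjacent to it contains all $w$ codewords of $v$.
\item $G_{v,\ell}$ has a 2D SLP of size $\Oh(\log^2N)$.
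\item The upper and lower halves of $G_{v,6}$ have 2D SLPs of size $\Oh(w\log N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the rows from zero. For $w-1\le r<\ell U-w$, row $r$ holds $\code(v,(r-t)\bmod w)$ in band $t$. Since $U\ge2w$, the first claim follows.

The second claim is proved by doubling, as in~\cite{BGGG}. A constant rectangle, or a repetition of a nonterminal, costs $\Oh(\log N)$ productions. The list of all $(s+1)$-bit numbers consists of two copies of the list of $s$-bit numbers, each preceded by a constant column. So the cyclic list $D_0$ of $\ell U-w$ codewords costs $\Oh(\log^2N)$. Let $D_{s+1}$ consist of two copies of $D_s$ side by side, the left one padded with $2^s$ zero rows below and the right one with $2^s$ zero rows above. Then $G_{v,\ell}$ is $D_{\log w}$ followed by one zero row.

For the third claim, derive the $w$ codewords, and then all prefixes and suffixes of their list, with $\Oh(wk)$ productions. Half of a band consists of zero rows, repetitions of the whole list, and one prefix or suffix. It costs $\Oh(\log N)$ further productions.
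\end{proof}

From now on we measure coordinates in units of $U$. A \emph{vertical barrier} of length $\ell$ for a set $A$ of variables consists of the gadgets $G_{v,\ell}$, $v\in A$, side by side and padded with zeros to width one unit. It \emph{blocks} the horizontal lines that cross it at least one unit away from both ends. A \emph{horizontal barrier} is the transpose of a vertical one, and blocks vertical lines in the same way. A \emph{wall} is a barrier for the set of all variables.

\para{The string.}
The string $T_c$ for clause $c$ occupies rows $[-1,4m+5]$ and columns $[-1,m+3]$. It is zero outside the following disjoint barriers, shown in Figure~\ref{fig:clause}.
\begin{center}
\begin{tabular}{llll}
barrier & rows & columns & blocked lines\\\hline
for $A_{c,t}$, $t\in[1\dd m]$ & $[4t-3,4t+3]$ & $[t,t+1]$ & horizontal, $[4t-2,4t+2]$\\
right wall & $[-1,3]$ & $[m+1,m+2]$ & horizontal, $[0,2]$\\
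left wall & $[4m+1,4m+5]$ & $[0,1]$ & horizontal, $[4m+2,4m+4]$\\
top wall & $[0,1]$ & $[-1,m+1]$ & vertical, $[0,m]$\\
bottom wall & $[4m+3,4m+4]$ & $[1,m+3]$ & vertical, $[2,m+2]$
\end{tabular}
\end{center}
The \emph{core} of $T_c$ is the rectangle with rows $[0,4m+4]$ and columns $[0,m+2]$. The string $T$ consists of $T_1,\dots,T_f$ side by side, padded with zeros to a square. Its side is $N=\Oh(fmU)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.7,yscale=-0.25]
\draw (-1,-1) rectangle (6,17);
\draw[fill=black!45] (-1,0) rectangle (4,1);
\draw[fill=black!45] (4,-1) rectangle (5,3);
\draw[fill=black!45] (1,15) rectangle (6,16);
\draw[fill=black!45] (0,13) rectangle (1,17);
\draw[fill=black!12] (1,1) rectangle (2,7);
\draw[fill=black!12] (2,5) rectangle (3,11);
\draw[fill=black!12] (3,9) rectangle (4,15);
\draw[dotted,thick] (0,0) rectangle (5,16);
\draw[dashed,thick] (-1.5,8) -- (6.5,8);
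\end{tikzpicture}
\caption{The string $T_c$ for $m=3$, not to scale. Walls are dark, the barriers of the terms are light, and the core is dotted. After the dashed cut, which crosses only the second term, all remaining barriers can be separated without cutting any of them.}
\label{fig:clause}
\end{figure}

\begin{lemma}\label{lem:yes}
$g(T)=\Oh(\opt(\varphi)\cdot w\log^2N)$.
\end{lemma}
\begin{proof}
Fix an optimal assignment. Derive both halves of $G_{v,6}$ for each true variable $v$, at total cost $\Oh(\opt(\varphi)\,w\log N)$.

For each clause $c$, choose a satisfied term $A_{c,t}$ and cut $T_c$ along the horizontal line $4t$. The line halves the barrier of this term and misses all others. In the upper part, the vertical line $m+1$ separates the right wall from everything else. Then the horizontal line $1$ separates the top wall. The remaining barriers and the half barrier occupy different columns, so vertical lines separate them. The lower part is symmetric under rotation by $180$ degrees.

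Thus $T_c$ is assembled by concatenations from $\Oh(m)$ whole barriers, two half barriers, and $\Oh(m)$ zero rectangles. Each of these costs $\Oh(n\log^2N)$, by Lemma~\ref{lem:gadget} and because the required half gadgets are available. Over all clauses this is $\Oh(fmn\log^2N)=\Oh(w\log^2N)$.
\end{proof}

\begin{lemma}\label{lem:no}
$\gh(T)=\Omega(\opt(\varphi)\cdot w/\log N)$.
\end{lemma}
\begin{proof}
Fix a 2D SLP with holes for $T$, of size $g$. Call a variable \emph{exposed} if some first or last row or column of a ground nonterminal contains all its $w$ codewords. By Lemma~\ref{lem:margin}, there are $\Oh(gk/w)$ exposed variables. It suffices to show that setting them to true satisfies $\varphi$.

For a clause $c$, take the lowest node of the derivation tree that contains the core of $T_c$. Its cut passes through the interior of the core and spans it from side to side. By the table, every horizontal line through the core is blocked by a vertical barrier that lies within the columns of the core. Since $m\ge2$, every vertical line through the core is blocked by a horizontal barrier that lies within its rows. So the cut crosses the full thickness of a barrier that blocks it.

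By Lemma~\ref{lem:gadget}, the rows or columns on both sides of the cut contain all codewords of all variables of this barrier. On at least one side, that row or column is a margin of a ground nonterminal. So all variables of the barrier are exposed. The barrier is either a term of $c$ or a wall, and in both cases the clause is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the smallest admissible $w$. Then $N=|\varphi|^{\Oh(1)}$, and $T$ can be written in polynomial time. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, both $g(T)$ and $\gh(T)$ lie between $\Omega(\opt(\varphi)\,w/\log N)$ and $\Oh(\opt(\varphi)\,w\log^2N)$. Approximating either of them within $2^{\log^{1-\epsilon}N}$ therefore approximates $\opt(\varphi)$ within $\Oh(2^{\log^{1-\epsilon}N}\log^3N)$. For large formulas this is less than $2^{\log^{1-\epsilon/2}|\varphi|}$, so Theorem~\ref{thm:mmsa} applies.
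\end{proof}

A single pinwheel already separates our structure from grammars, with no complexity assumption.

\begin{corollary}
For infinitely many $N$ there is a binary $N\times N$ string $T$ with $\gh(T)=\Omega(N/\log^2N)$, for which the structure of Theorem~\ref{thm:main} has size $\Oh(\log^7N)$.
\end{corollary}
\begin{proof}
Take $n=f=1$ and $m=2$, and let $w$ grow. Then $N=\Theta(w\log w)$, and Lemma~\ref{lem:no} gives the lower bound. The string is a union of $\Oh(1)$ barriers and zero rectangles, each with a 2D SLP of size $\Oh(\log^2N)$. Joining these to a source gives $\nu(T)=\Oh(\log^2N)$. Now apply Lemmas~\ref{lem:corners} and~\ref{lem:greedy} and Theorem~\ref{thm:ds}.
\end{proof}

\section{Lower Bound for Macro Schemes}\label{sec:macro}

A \emph{2D macro scheme}~\cite{RSU,CMRSU} partitions $T$ into rectangular phrases. Each phrase is an explicit character or a copy of another, possibly overlapping, rectangle. Following the copies from any cell must eventually reach an explicit character. Let $b$ be the smallest number of phrases. In one dimension, space $\Oh(b\log N)$ suffices for random access in logarithmic time~\cite{KP}. In two dimensions, following the copies can simulate a computation. The encoding of a tape by two coordinates goes back to Moore~\cite{Moo}; see Eppstein~\cite{Epp} for related hardness results.

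\begin{theorem}
Unless $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$, there is no representation of binary 2D strings whose size and random access time are both polynomial in $b+\log N$, regardless of the construction time.
\end{theorem}
\begin{proof}
Fix a language in PSPACE and an input length. Membership can be decided by a loop over $m$ bits of memory, where $m$ is polynomial in the input length, and whose body is a fixed sequence of $m^{\Oh(1)}$ Boolean assignments. The body performs one step of the computation and increments a counter. The loop stops when the counter overflows, so it stops from every memory content and every place in the body. Run this program on a tape $x_0,\dots,x_{m-1}$ with one head. The control state $c$ records the place in the program, the head position $i$, and $\Oh(1)$ bits. There are $m^{\Oh(1)}$ control states, numbered from zero, and the machine halts from every configuration.

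Encode a configuration by the cell
\[
\Bigl(c\,2^m+\sum_{t\ge i}x_t2^{m-1-t},\ \ \sum_{t<i}x_t2^t\Bigr).
\]
Let $T$ hold there the answer eventually reached from that configuration, and let $T$ be zero elsewhere. Then $\log N=\Oh(m)$. For a fixed $c$, the configurations fill a rectangle. The bits $x_i$ and $x_{i-1}$ are the leading bits of the two sums, so fixing them splits this rectangle into at most four rectangles. On each of these, a step of the machine is a translation that preserves the answer, and we make the rectangle a phrase copied along this translation.

The halting configurations and the unused cells form $m^{\Oh(1)}$ constant rectangles. Each of them takes at most three phrases: one explicit character, the rest of the first row copied from one column to the left, and the remaining rows copied from one row above. The scheme is valid because the machine always halts, so $b=m^{\Oh(1)}$. A representation of $T$ as in the statement is then polynomial advice with which one query decides any input of the fixed length in polynomial time.
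\end{proof}

\end{document}
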